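\documentclass{amsproc}
\usepackage{mathrsfs,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfkappa}{\boldsymbol{\kappa}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\newcommand{\rpbar}{\overline{\rz}_+}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A direct parametrix for singular Green operators]{A Direct Parametrix Construction for\\ Singular Green Operators of Finite Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

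\begin{abstract}
We give a short proof of Seiler's theorem that an elliptic symbol of the form ``identity plus singular Green symbol'' of positive regularity has a parametrix of the same form which is an exact inverse for large values of the parameter. The parametrix is built from two finite geometric sums and one convergent geometric series. Neither asymptotic summation nor spectral invariance is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of resolvents by pseudodifferential methods, which goes back to Seeley \cite{Seel}, requires a parameter-dependent calculus that contains the inverses of its elliptic elements. For boundary value problems the underlying algebra is that of Boutet de Monvel \cite{Bout}. Grubb \cite{Grub} equipped it with a parameter $\mu\ge0$ in a way that admits non-differential operators. Besides the order, her symbols carry a second index, the regularity $\nu$, which measures to what extent $\mu$ behaves like an additional covariable.

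In \cite{Seil}, Seiler combined this concept with Schulze's operator-valued symbols \cite{Schu}. He introduced classes $\calB^{d,\nu;0}_G$ of block-matrices of singular Green, Poisson, trace and boundary symbols, each class being the sum of a strongly and a weakly parameter-dependent one. The main result on this calculus is the following \cite[Theorems 6.3, 6.4, 6.7]{Seil}. If $\nu>0$, $\bfg\in\calB^{0,\nu;0}_G$, and the principal symbol of $1+\bfg$ has a uniformly bounded inverse, then $1+\bfg$ has a parametrix in $1+\calB^{0,\nu;0}_G$ which is its inverse for large $\mu$.

The proof in \cite{Seil} has several stages. The principal symbol is inverted within the sum class by a localization near $\xi=0$, and the kernel of the principal symbol map on that class is determined. Block-matrices are reduced to their diagonal entries with the help of adjoints. Asymptotic summation then gives a parametrix. Finally, the remainder is removed for large $\mu$ by means of an operator-valued version of Beals' commutator characterization \cite{Beal}, the resulting spectral invariance, and Waelbroeck's theorem on the continuity of inversion.

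In the present paper we prove the full theorem without these stages. Put $a=1+\bfg$ and regard it as a symbol with values in operators on $L^2$. It has two evident approximate inverses: the inverse $p$ of its principal symbol, and the inverse $c$ of its principal symbol frozen at $\xi=0$. The error $e=1-a\#p$ gains a factor $\spk{\xi}^{-1}$, while the error $f=1-a\#c$ gains a positive power of $\spk{\xi}/\spk{\xi,\mu}$. Two finite geometric sums produce an approximate inverse of regularity $\nu$ with error $e^{\#N}\#f^{\#N}$. This error is integrable in $\xi$, and it becomes small once a compact set of $(\xi,\mu)$ is cut out. Its Neumann series therefore \emph{converges}, for all $\mu\ge0$, and yields the parametrix and the exact inverse at the same time. The Green structure is restored by one algebraic identity at the end.

Several ingredients are borrowed. The symbol classes, the basic calculus of Section \ref{sec:symbols}, the scaling argument in Lemma \ref{lem:incl}, and the use of the identity $(1+T)^{-1}=1-T+T(1+T)^{-1}T$ are found in \cite{Seil}; we prove what we need and quote no result from there. Combining inverses of two model problems is a familiar device from Melrose's $b$-calculus, cf.\ \cite{Grie}. A second symbol at $\mu=\infty$ is also inverted in Seiler's related calculi \cite{Seil2}, \cite{Seil3}, which cover regularity zero. Convergent Neumann series of Leibniz products occur in Kumano-go's work on multiple products \cite{Kuma} and, with a large parameter, in \cite[Appendix]{LMR}; we need only the elementary case of integrable symbols. Our contribution is the construction in Section \ref{sec:inverse}.

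Section \ref{sec:symbols} sets up the symbol classes and their product. Section \ref{sec:inverse} inverts elliptic symbols of positive regularity, and Section \ref{sec:green} deduces the main result, Theorem \ref{thm:main}. The appendix lists the standard facts on function spaces that we use.

\textbf{Notation:} Throughout, $n\ge2$, $x,\xi\in\rz^{n-1}$ and $\mu\ge0$. We put $\spk{\xi}^2=1+|\xi|^2$ and $\spk{\xi,\mu}^2=1+|\xi|^2+\mu^2$. The sign $\preceq$ stands for $\le$ up to a constant factor independent of the variables. By $\chi(\xi)$ and $\chi(\xi,\mu)$ we denote smooth functions of the indicated variables that vanish near the origin and equal $1$ outside a compact set.

\section{Operator-valued symbols and the Leibniz product}\label{sec:symbols}

\subsection{Strong and weak parameter-dependence}

A group-action on a Hilbert space $E$ is a strongly continuous representation $\kappa$ of the multiplicative group $(0,+\infty)$. It satisfies
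\begin{equation}\label{eq:growth}
 \|\kappa_\lambda\|\preceq\max(\lambda,\lambda^{-1})^K
\end{equation}
for some $K$. We attach to $E$ one of the two \emph{marks} $\bfkappa$ and $\kappa$ and put
 $$\|v\|_{\xi,\mu}=\|\kappa^{-1}_{\spk{\xi,\mu}}v\|\quad(\text{mark }\bfkappa),\qquad
   \|v\|_{\xi,\mu}=\|\kappa^{-1}_{\spk{\xi}}v\|\quad(\text{mark }\kappa).$$
The induced operator norms between marked spaces are also denoted by $\|\cdot\|_{\xi,\mu}$. The marks correspond to the subscripts in \cite[Section 5.1]{Seil}.

\begin{definition}
Let $E$, $F$ be marked spaces and $d,\nu\in\rz$. The Fr\'echet spaces $S^d_{1,0}(E,F)$ and $\wt S^{d,\nu}_{1,0}(E,F)$ consist of the smooth $\scrL(E,F)$-valued functions $a(x,\xi;\mu)$ such that, for all $\alpha,\beta,j$,
\begin{align*}
 \|D^\alpha_\xi D^\beta_xD^j_\mu a\|_{\xi,\mu}&\preceq\spk{\xi,\mu}^{d-|\alpha|-j}&&(\text{strong symbols}),\\
 \|D^\alpha_\xi D^\beta_xD^j_\mu a\|_{\xi,\mu}&\preceq\spk{\xi}^{\nu-|\alpha|}\spk{\xi,\mu}^{d-\nu-j}&&(\text{weak symbols}),
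\end{align*}
respectively. For strong symbols both marks are $\bfkappa$.
\end{definition}

The homogeneous spaces $S^{(d)}$ and $\wt S^{(d,\nu)}$ consist of smooth functions defined for $(\xi,\mu)\ne0$ and for $\xi\ne0$, respectively. These satisfy
 $$a(x,\lambda\xi;\lambda\mu)=\lambda^d\kappa_\lambda a(x,\xi;\mu)\kappa_\lambda^{-1},\qquad\lambda>0,$$
and the above estimates with every bracket, including those in the norms, replaced by the modulus.

The space $S^d(E,F)$ of \emph{classical} symbols consists of those $a$ for which there are $a^{(d-k)}\in S^{(d-k)}$ with
 $$a-\sum_{k<N}\chi(\xi,\mu)a^{(d-k)}\in S^{d-N}_{1,0},\qquad N\in\nz_0.$$
Likewise, $a\in\wt S^{d,\nu}(E,F)$ if there are $a^{(d-k)}\in\wt S^{(d-k,\nu-k)}$ with
 $$a-\sum_{k<N}\chi(\xi)a^{(d-k)}\in\wt S^{d-N,\nu-N}_{1,0},\qquad N\in\nz_0.$$
The choice of $\chi$ is irrelevant. In both cases the principal symbol is
 $$\sigma(a):=a^{(d)}=\lim_{\lambda\to+\infty}\lambda^{-d}\kappa_\lambda^{-1}a(x,\lambda\xi;\lambda\mu)\kappa_\lambda.$$
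Directly from the definitions,
 $$\wt S^{d-k,\nu-k}\subset\wt S^{d,\nu}\subset\wt S^{d,\nu'},\qquad k\in\nz_0,\quad\nu'\le\nu,$$
and $a\in\wt S^{d,\nu}$ belongs to $\wt S^{d-1,\nu-1}$ if $\sigma(a)=0$.

From now on, $H$ is a Hilbert space with a \emph{unitary} group-action. On $H$ all the norms $\|\cdot\|_{\xi,\mu}$ equal the given norm, so the mark plays no role.

\begin{lemma}\label{lem:weak}
\begin{itemize}
\item[a$)$] $S^0(E,F)\subset\wt S^{0,0}(E,F)$, with the same homogeneous components.
\item[b$)$] If $a\in S^0(H,H)$ and $\sigma(a)$ vanishes for $\xi=0$, then $a\in\wt S^{0,1}(H,H)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau=0$ in case a) and $\tau=1$ in case b). If $k+|\alpha|\ge\tau$, then
 $$|\xi,\mu|^{-k-|\alpha|-j}\le|\xi|^{\tau-k-|\alpha|}|\xi,\mu|^{-\tau-j},$$
and the same holds with brackets. This shows that $S^{-N}_{1,0}\subset\wt S^{-N,\tau-N}_{1,0}$ for $N\ge1$. It also gives all estimates needed for $a^{(-k)}\in\wt S^{(-k,\tau-k)}$, except for
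 $$\|D^\beta_xD^j_\mu a^{(0)}\|\preceq|\xi|\,|\xi,\mu|^{-1-j}$$
in case b). This one is obvious for $|\xi|\ge\mu$. For $|\xi|\le\mu$ it follows from the mean value theorem, since $D^\beta_xD^j_\mu a^{(0)}$ vanishes at $\xi=0$.

It remains to exchange the excision functions. On the support of $\chi(\xi,\mu)-\chi(\xi)$, the variable $\xi$ is bounded and $(\xi,\mu)$ stays away from $0$. There we have $\|D^\alpha_\xi D^\beta_xD^j_\mu a^{(-k)}\|_{\xi,\mu}\preceq\spk{\xi,\mu}^{-\tau-j}$, by the strong estimates or by the last display. Hence $(\chi(\xi,\mu)-\chi(\xi))a^{(-k)}\in\wt S^{-N,\tau-N}_{1,0}$ for every $N$.
\end{proof}

\subsection{The Leibniz product}

For fixed $\mu$, the composition of the pseudodifferential operators with symbols $a$ and $b$ has the symbol
\begin{equation}\label{eq:leibniz}
 (a\#b)(x,\xi;\mu)=\iint e^{-iy\eta}a(x,\xi+\eta;\mu)\,b(x+y,\xi;\mu)\,dy\,\dbar\eta.
\end{equation}
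In particular, $\#$ is associative. In the oscillatory integral one may integrate by parts and differentiate under the integral sign, so derivatives in $x$, $\xi$ and $\mu$ obey the product rule with respect to $\#$. For these standard facts see \cite{Kuma}, \cite{Schu}.

\begin{lemma}\label{lem:product}
The Leibniz product is a continuous map
 $$\wt S^{d,\nu}_{1,0}(F,G)\times\wt S^{d',\nu'}_{1,0}(E,F)\longrightarrow\wt S^{d+d',\nu+\nu'}_{1,0}(E,G).$$
It preserves classical symbols, and $\sigma(a\#b)=\sigma(a)\sigma(b)$. The corresponding statements hold for strong symbols.
\end{lemma}
\begin{proof}
For $0\le\theta\le1$, let $I_\theta(a,b)$ be the integral \eqref{eq:leibniz} with $\xi+\theta\eta$ in place of $\xi+\eta$. Suppose that $\|D^\alpha_\xi a\|_{\xi,\mu}\preceq\rho_1$ and $\|D^\beta_xb\|_{\xi,\mu}\preceq\rho_2$ for all $\alpha,\beta$, where $\rho_1,\rho_2$ are products of powers of $\spk{\xi}$ and $\spk{\xi,\mu}$. A shift of $\xi$ by $\theta\eta$ changes either bracket by a factor between $(2\spk{\eta})^{-1}$ and $2\spk{\eta}$. By \eqref{eq:growth},
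 $$\|(D^\alpha_\xi a)(x,\xi+\theta\eta;\mu)\|_{\xi,\mu}\preceq\spk{\eta}^{K'}\rho_1(\xi,\mu)$$
with $K'$ independent of $\alpha$ and $\theta$. Integrate by parts with $\spk{\eta}^{-2l}(1-\Delta_y)^l$, where $2l\ge K'+n$, and then with $\spk{y}^{-2n}(1-\Delta_\eta)^n$. The new integrand is $\preceq\spk{y}^{-2n}\spk{\eta}^{-n}\rho_1\rho_2$. Thus $\|I_\theta(a,b)\|_{\xi,\mu}\preceq\rho_1\rho_2$. By the product rule, $I_\theta$ has the asserted continuity, uniformly in $\theta$.

By Taylor's formula,
 $$a\#b=\sum_{|\alpha|<N}\frac{\partial^\alpha_\xi a\,D^\alpha_xb}{\alpha!}
 +\sum_{|\alpha|=N}\frac{N}{\alpha!}\int_0^1(1-\theta)^{N-1}I_\theta(\partial^\alpha_\xi a,D^\alpha_xb)\,d\theta.$$
In the last sum the order, and in the weak case also the regularity, is lowered by $N$. The pointwise products in the first sum are classical if $a$ and $b$ are, because terms containing $\chi^2-\chi$ or a derivative of $\chi$ lie in every remainder class. This proves the remaining assertions.
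\end{proof}

\section{Inversion of symbols of finite regularity}\label{sec:inverse}

In this section all symbols take values in $\scrL(H)$, and $\nu>0$ is fixed. By Lemmas \ref{lem:weak} and \ref{lem:product}, $\wt S^{0,0}$ is an algebra under $\#$, the space $\wt S^{0,\nu}$ is a two-sided ideal in it, and
 $$S^{0,\nu}:=S^0+\wt S^{0,\nu}$$
is a subalgebra. Another two-sided ideal is
 $$\calJ:=\Big\{a\in\bigcap_{k\in\nz}\wt S^{-k,\nu-k}\;\Big|\;a\text{ vanishes for all sufficiently large }\mu\Big\}.$$
We write $\equiv$ for equality modulo $\calJ$ and fix an integer $N\ge n+\nu$.

\subsection{A convergent Neumann series}

\begin{lemma}\label{lem:neumann}
For every $r\in\wt S^{-N,\nu-N}$ there is a $w\in\wt S^{0,\nu}$ such that
 $$(1-r)\#(1+w)\equiv(1+w)\#(1-r)\equiv1.$$
\end{lemma}
\begin{proof}
By the choice of $N$,
\begin{equation}\label{eq:r}
 \|D^\alpha_\xi D^\beta_xD^j_\mu r\|\preceq\spk{\xi}^{-n}\spk{\xi,\mu}^{-\nu-j}.
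\end{equation}
If $q$ is $r$ or one of its derivatives, put
 $$|q|_\mu=\sup_x\iint\spk{y}^{-2n}\|(1-\Delta_\eta)^nq(x,\eta;\mu)\|\,dy\,\dbar\eta.$$
Integration by parts in $\eta$ makes the integral \eqref{eq:leibniz} for $q\#b$ absolutely convergent and gives, for every symbol $b$,
\begin{equation}\label{eq:contraction}
 \sup_x\|(q\#b)(x,\xi;\mu)\|\le|q|_\mu\,\sup_x\|b(x,\xi;\mu)\|.
\end{equation}

For $R\ge1$ let $r_R=\chi(\xi/R,\mu/R)\,r$. Then $r_R\equiv r$, since the difference has compact support in $(\xi,\mu)$. Moreover, \eqref{eq:r} gives $|r_R|_\mu\preceq R^{-\nu}$ uniformly in $R$ and $\mu$. Replacing $r$ by $r_R$ with $R$ large, we may therefore assume that
\begin{equation}\label{eq:small}
 |r|_\mu\le\tfrac12,\qquad|D^\alpha_\xi D^\beta_xD^j_\mu r|_\mu\preceq\spk{\mu}^{-j}\qquad\text{for all }\mu\ge0.
\end{equation}

By Lemma \ref{lem:product}, $r^{\#k}\in\wt S^{-k,\nu-k}$ for $k\ge1$. We claim that $\sum_{k\ge l}r^{\#k}$ converges in $\wt S^{-l,\nu-l}_{1,0}$ for every $l\ge1$. Fix $\alpha,\beta,j$ and put $m=|\alpha|+|\beta|+j$. For $k\ge l+m$ write
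 $$r^{\#k}=r\#\cdots\#r\#r^{\#(l+m)}.$$
By the product rule, $D^\alpha_\xi D^\beta_xD^j_\mu r^{\#k}$ is a sum of at most $k^m$ products. In each of them, all but at most $m$ of the $k-l-m$ leading factors are undifferentiated. We remove the leading factors one by one, using \eqref{eq:contraction} and \eqref{eq:small}, and apply the estimates of $\wt S^{-l-m,\nu-l-m}_{1,0}$ to the last factor. With constants independent of $k$, this yields
\begin{align*}
 \|D^\alpha_\xi D^\beta_xD^j_\mu r^{\#k}\|
 &\preceq k^m2^{-k}\,\spk{\xi}^{\nu-l-m}\spk{\xi,\mu}^{-\nu}\spk{\mu}^{-j}\\
 &\le k^m2^{-k}\,\spk{\xi}^{\nu-l-|\alpha|}\spk{\xi,\mu}^{-\nu-j},
\end{align*}
where we used $\spk{\xi,\mu}\le\spk{\xi}\spk{\mu}$. The claim follows.

Let $w=\sum_{k\ge1}r^{\#k}$. For every $l$, it differs from the classical symbol $\sum_{1\le k<l}r^{\#k}$ by an element of $\wt S^{-l,\nu-l}_{1,0}$. Hence $w\in\wt S^{0,\nu}$, its component of degree $-i$ being the sum of those of $r,\ldots,r^{\#i}$. By the continuity of $\#$, the symbol $1+w$ is a two-sided inverse of $1-r$.
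\end{proof}

\subsection{Ellipticity and parametrix}

Let $a=a_0+\wt a$ with $a_0\in S^0$ and $\wt a\in\wt S^{0,\nu}$. Since $\|\sigma(\wt a)\|\preceq(|\xi|/|\xi,\mu|)^\nu$, the principal symbol $\sigma(a)$ extends continuously to all $(\xi,\mu)\ne0$, with
\begin{equation}\label{eq:pole}
 \sigma(a)(x,0;\mu)=\sigma(a_0)(x,0;\mu).
\end{equation}
We call $a$ \emph{elliptic} if $\sigma(a)$ is invertible with $\|\sigma(a)^{-1}\|\preceq1$ for all $x$ and $|\xi,\mu|=1$. By homogeneity, the same then holds for all $(\xi,\mu)\ne0$.

\begin{theorem}\label{thm:abstract}
If $a\in S^{0,\nu}$ is elliptic, there is a $u\in S^{0,\nu}$ with $a\#u\equiv u\#a\equiv1$.
\end{theorem}
\begin{proof}
Define
 $$p=\chi(\xi)\,\sigma(a)(x,\xi;\mu)^{-1},\qquad c=\chi(\xi,\mu)\,\sigma(a_0)(x,0;|\xi,\mu|)^{-1}.$$
Both inverses are bounded, the second one by \eqref{eq:pole}, and homogeneous of degree $0$. The rule $\partial(T^{-1})=-T^{-1}(\partial T)T^{-1}$ and the chain rule show that $p\in\wt S^{0,0}$ and $c\in S^0$. Consider the errors
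 $$e=1-a\#p,\qquad f=1-a\#c=(1-a_0\#c)-\wt a\#c.$$
The principal symbol of $e$ vanishes, so $e\in\wt S^{-1,-1}$. The principal symbol of $1-a_0\#c\in S^0$ vanishes for $\xi=0$, so $f\in\wt S^{0,\min(1,\nu)}$ by Lemma \ref{lem:weak}\,b). Since $N\min(1,\nu)\ge\nu$,
 $$f^{\#N}\in\wt S^{0,\nu},\qquad r:=e^{\#N}\#f^{\#N}\in\wt S^{-N,\nu-N}.$$
Now put
\begin{equation}\label{eq:b}
 b=c\#\sum_{k=0}^{N-1}f^{\#k}\;+\;p\#\sum_{k=0}^{N-1}e^{\#k}\#f^{\#N}.
\end{equation}
The first term lies in the algebra $S^{0,\nu}$, because $c$ and $f=1-a\#c$ do. The second lies in the ideal $\wt S^{0,\nu}$. Thus $b\in S^{0,\nu}$. As $a\#c=1-f$ and $a\#p=1-e$, both sums telescope:
 $$a\#b=(1-f^{\#N})+(1-e^{\#N})\#f^{\#N}=1-r.$$
With $w$ from Lemma \ref{lem:neumann}, the symbol $u=b\#(1+w)\in S^{0,\nu}$ satisfies $a\#u\equiv1$.

Reversing the order of all products gives a $u'$ with $u'\#a\equiv1$. Then $u\equiv u'\#a\#u\equiv u'$, hence $u\#a\equiv1$ as well.
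\end{proof}

\section{Ellipticity and parametrix for singular Green symbols}\label{sec:green}

\subsection{The symbol classes}

Fix $L,M\in\nz_0$. For a space $\mathcal E$ of distributions on the half-axis (see the appendix), we write simply $\mathcal E$ for $\mathcal E^L\oplus\cz^M$. The group acts by $(\kappa_\lambda v)(t)=\lambda^{1/2}v(\lambda t)$ on the first summand and trivially on the second. It is unitary on
 $$H=L^2(\rz_+,\cz^L)\oplus\cz^M.$$
The spaces $H^{s,\delta}_0(\rpbar)$ and $H^{s,\delta}(\rz_+)$ receive the mark $\bfkappa$, and the spaces $\calK^{s,0}(\rz_+)^\delta$ the mark $\kappa$. With arbitrary $s,\delta\in\rz$, we call
\begin{align*}
 &H^s_0(\rpbar)\text{ and }\calK^{s,0}(\rz_+)^\delta\quad\text{\emph{source spaces}},\\
 &H^s(\rz_+)\text{ and }\calK^{s,0}(\rz_+)^\delta\quad\text{\emph{target spaces}}.
\end{align*}
Note that $H$ is both a source and a target space. Symbols acting between different pairs of spaces are identified if they agree on test functions.

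The following are the classes of \cite[Definitions 5.1, 5.2, 5.4]{Seil} for the data $((L,M),(L,M))$.

\begin{definition}
With $E$ running through all source spaces and $F$ through all target spaces, let
\begin{gather*}
 \calB^{d;0}_G=\bigcap_{s,s',\delta,\delta'}S^d\big(H^{s,\delta}_0(\rpbar),H^{s',\delta'}(\rz_+)\big),\qquad
 \wt\calB^{d,\nu;0}_G=\bigcap_{E,F}\wt S^{d,\nu}(E,F),\\
 \calB^{d,\nu;0}_G=\calB^{d;0}_G+\wt\calB^{d,\nu;0}_G,\qquad
 \calB^{-\infty,\nu-\infty;0}_G=\bigcap_{k\in\nz}\calB^{-k,\nu-k;0}_G.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:incl}
$\calB^{0;0}_G\subset\wt\calB^{0,0;0}_G$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weak}\,a), each $\bfg\in\calB^{0;0}_G$ lies in $\wt S^{0,0}(H^{-k,-k}_0(\rpbar),H^{k,k}(\rz_+))$ for all $k\in\nz$. Let $E$ be a source and $F$ a target space. It suffices to show that, for large $k$, the inclusions $H^{k,k}(\rz_+)\to F$ and $E\to H^{-k,-k}_0(\rpbar)$ are uniformly bounded for the norms $\|\cdot\|_{\xi,\mu}$ and for their homogeneous versions.

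This is clear if the mark is $\bfkappa$. For the mark $\kappa$, let $\lambda\ge1$ and $k\ge|s|,|\delta|$. By \eqref{eq:cone},
 $$\|\kappa_\lambda v\|_{\calK^{s,0}(\rz_+)^\delta}\preceq\sum_{0\le i\le l\le k}\lambda^{i-l}\|t^lD_t^iv\|_{L^2}\preceq\|v\|_{H^{k,k}(\rz_+)}.$$
By duality, also $\|\kappa_\lambda^{-1}v\|_{H^{-k,-k}_0(\rpbar)}\preceq\|v\|_{\calK^{s,0}(\rz_+)^\delta}$. Now take $\lambda=\spk{\xi,\mu}/\spk{\xi}$ and $\lambda=|\xi,\mu|/|\xi|$, respectively.
\end{proof}

\subsection{The main theorem}

Let $s_0>-1/2$ and $X=H^{s_0}(\rz_+,\cz^L)\oplus\cz^M$. Green symbols act on $X$ through extension by zero, which embeds $X$ in $Y:=H^{\min(s_0,0)}_0(\rpbar)$.

\begin{theorem}\label{thm:main}
Let $\nu>0$ and $\bfg\in\calB^{0,\nu;0}_G$. Assume that $1+\sigma(\bfg)$ is invertible on $X$ with
 $$\|(1+\sigma(\bfg)(x,\xi;\mu))^{-1}\|_{\scrL(X)}\preceq1\qquad\text{for all $x$ and }|\xi,\mu|=1.$$
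Then there is an $\bfh\in\calB^{0,\nu;0}_G$ such that
 $$(1+\bfg)\#(1+\bfh)-1\quad\text{and}\quad(1+\bfh)\#(1+\bfg)-1$$
belong to $\calB^{-\infty,\nu-\infty;0}_G$ and vanish for all sufficiently large $\mu$. Moreover, $(1+\sigma(\bfg))^{-1}=1+\sigma(\bfh)$.
\end{theorem}

The case $M=0$ contains Theorem 6.3 of \cite{Seil}, and the case $s_0=0$ contains Theorems 6.4 and 6.7.

\begin{proof}
For $|\xi,\mu|=1$, the operators $T=\sigma(\bfg)(x,\xi;\mu)$ are uniformly bounded from $Y$ to $H\cap X$, and $Y$ contains both $H$ and $X$. Therefore $1-T+T(1+T)^{-1}T$, with the inverse taken on $X$, is a uniformly bounded inverse of $1+T$ on $H$. Thus $a=1+\bfg\in S^{0,\nu}(H,H)$ is elliptic. Take $u$ from Theorem \ref{thm:abstract} and define
 $$\bfh=-\bfg+\bfg\#u\#\bfg.$$
Since $\bfg$ commutes with $a$,
\begin{equation}\label{eq:remainders}
\begin{aligned}
 (1+\bfg)\#(1+\bfh)-1&=\bfg\#(a\#u-1)\#\bfg,\\
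 (1+\bfh)\#(1+\bfg)-1&=\bfg\#(u\#a-1)\#\bfg.
\end{aligned}
\end{equation}

To identify the classes of these symbols, apply Lemma \ref{lem:product} along $E\to H\to H\to F$ for all pairs $E,F$ that occur in the definition of the Green classes. This gives
\begin{align}
 \calB^{0;0}_G\,\#\,S^0(H,H)\,\#\,\calB^{0;0}_G&\subset\calB^{0;0}_G,\label{eq:strong}\\
 \wt\calB^{0,\nu_1;0}_G\,\#\,\wt S^{d,\nu_2}(H,H)\,\#\,\wt\calB^{0,\nu_3;0}_G&\subset\wt\calB^{d,\nu_1+\nu_2+\nu_3;0}_G.\label{eq:weak}
\end{align}
Split $\bfg=\bfg_0+\wt\bfg$ and $u=u_0+\wt u$ into strong and weak parts. Then
 $$\bfg\#u\#\bfg=\bfg_0\#u_0\#\bfg_0+\big(\wt\bfg\#u\#\bfg+\bfg_0\#\wt u\#\bfg+\bfg_0\#u_0\#\wt\bfg\big).$$
The first term lies in $\calB^{0;0}_G$ by \eqref{eq:strong}. In each of the others, one factor has regularity $\nu$, and the remaining two are weak symbols of regularity $0$ by Lemmas \ref{lem:weak} and \ref{lem:incl}. So these terms lie in $\wt\calB^{0,\nu;0}_G$ by \eqref{eq:weak}. Hence $\bfh\in\calB^{0,\nu;0}_G$.

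The middle factors on the right-hand side of \eqref{eq:remainders} belong to $\calJ$. By \eqref{eq:weak}, both remainders lie in $\wt\calB^{-k,\nu-k;0}_G$ for every $k$. They vanish for large $\mu$, since $\#$ acts pointwise in $\mu$.

Finally, taking principal symbols in \eqref{eq:remainders} shows that $1+\sigma(\bfh)$ inverts $1+\sigma(\bfg)$ on $H$ for $\xi\ne0$, and by continuity for all $(\xi,\mu)\ne0$. As $H$ is dense in $Y$, the same is true on $X$.
\end{proof}

\section{Appendix: Spaces on the half-axis}

The space $H^s(\rz_+)$ consists of the restrictions to $\rz_+$ of elements of $H^s(\rz)$, and $H^s_0(\rpbar)$ of the elements of $H^s(\rz)$ supported in $\rpbar$. For $|s|<1/2$, extension by zero identifies the two. Let $\omega\in C^\infty_c(\rpbar)$ equal $1$ near $0$. Then $v\in\calK^{s,0}(\rz_+)$ means that
 $$e^{-y/2}(\omega v)(e^{-y})\in H^s(\rz_y)\quad\text{and}\quad(1-\omega)v\in H^s(\rz_+).$$
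Multiplying these three spaces by $\spk{t}^{-\delta}$ gives $H^{s,\delta}(\rz_+)$, $H^{s,\delta}_0(\rpbar)$ and $\calK^{s,0}(\rz_+)^\delta$.

We use the following standard facts, cf.\ \cite{Schu}, \cite{Schr}. The dilations form a group-action on each of these spaces, and for $s=\delta=0$ all of them equal $L^2(\rz_+)$. Test functions on $\rz_+$ are dense in $H^{s,\delta}_0(\rpbar)$ and in $\calK^{s,0}(\rz_+)^\delta$. Under the $L^2$-pairing, the dual of $H^{s,\delta}(\rz_+)$ is $H^{-s,-\delta}_0(\rpbar)$, and the dual of $\calK^{s,0}(\rz_+)^\delta$ is $\calK^{-s,0}(\rz_+)^{-\delta}$.

For $k\in\nz$, the norm of $\calK^{k,0}(\rz_+)^k$ is given by the $L^2$-norms of $t^iD^i_tv$ near $0$ and of $t^kD^i_tv$ near infinity, $0\le i\le k$. Consequently,
\begin{equation}\label{eq:cone}
 \|v\|_{\calK^{s,0}(\rz_+)^\delta}\preceq\sum_{0\le i\le l\le k}\|t^lD^i_tv\|_{L^2(\rz_+)},\qquad s,\delta\le k.
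\end{equation}

\end{document}
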